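\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\DeclareMathOperator{\mconv}{mconv}
\DeclareMathOperator{\oconv}{oconv}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Truncated Shifts, Quadratic Modules, and Free Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alekseev, Netzer and Thom proved that the matrix convex hull and the operator convex hull of a free semialgebraic set need not be semialgebraic, already at scalar level. We give a short proof, in which one example serves for both hulls and for every matrix level. The example is defined by three equations in four hermitian variables, and its hulls meet a parabola in a countably infinite set. The argument needs only eigenvectors and Jordan blocks. An explicit identity for the same example settles the non-commutative membership problem in the negative, without any use of duality.
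\end{abstract}

\maketitle

\section{Introduction}

The convex hull of a semialgebraic subset of $\mb R^n$ is semialgebraic (see \cite{bcr} for the classical theory). In free real algebraic geometry, polynomial inequalities are evaluated at tuples of matrices or operators, and convex hulls are formed by compressing the solutions (see \cite{ew,hkm}, or \cite{net,schm} for surveys). Here the classical fact breaks down. Alekseev, Netzer and Thom \cite[Section 4]{ant} showed that there are finitely generated quadratic modules in a free algebra for which the scalar level of the matrix convex hull, respectively of the operator convex hull, is not semialgebraic. They give two separate arguments, both in the group algebra of the discrete Heisenberg group. The one for the operator convex hull relies on the non-differentiability of the boundary of Hofstadter's butterfly. By a duality resting on theorems of Arveson and Choi, they deduce that such a module can meet a finite-dimensional subspace in a set that is not semialgebraic.

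The most elementary earlier route that we know of, and the work closest to ours, is due to Gao, Ji and Liu \cite{gjl}. They prove that certain sets of quantum correlations, which are affine images of such hulls, are not semialgebraic. Building on \cite{krs,mps}, they restrict to a quadratic curve, along which a vanishing variance forces four projections to add up to a scalar. Two spectral reflections then give a descent in the spectrum, which confines the scalar to a discrete set, and the admissible values are realized by a block construction averaged over permutations. Our proof follows the same pattern of a quadratic curve, a vanishing variance and a terminating descent. We say nothing about quantum correlations, and are therefore free to write the descent directly into the defining relations. Sums of projections, approximate eigenvectors and symmetrization all become unnecessary. What remains is the ladder argument known from the harmonic oscillator, applied to a $q$-commutation relation (see \cite{os} for many relations of this kind).

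The paper is arranged as follows. In Section \ref{shifts} we write down three relations and determine which points of a parabola are compressions of their solutions. This is the whole substance of the proof. In Section \ref{module} we check by standard computations that the relations fit into a finitely generated archimedean quadratic module, as the framework of \cite{ant} requires. In Section \ref{convex} we conclude that neither of its two convex hulls is semialgebraic at any level, and that the same holds for a set defined by a single polynomial. We also obtain the two consequences drawn in \cite{ant}: the size of the matrices to be compressed cannot be bounded, and the membership problem has a negative answer. No result of \cite{ant} or \cite{gjl} is used.

\section{Truncated shifts}\label{shifts}

Throughout, $\mc A=\mb C\langle x,y,u,v\rangle$ is the free $*$-algebra in four hermitian variables, and $s=u+iv$. We consider the three polynomials
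\[
r_1=y-x^2,\qquad r_2=xs-2sx,\qquad r_3=(1-s^*s)(1-x).
\]

\begin{Def}
A \emph{solution} is a tuple $T=(X,Y,U,V)$ of bounded self-adjoint operators on a Hilbert space $\mc H$ at which $r_1,r_2,r_3$ vanish. With $S=U+iV$, this means
\[
Y=X^2,\qquad XS=2SX,\qquad (1-S^*S)(1-X)=0.
\]
A \emph{compression} of $T$ to level $m$ is a tuple $\gamma^*T\gamma=(\gamma^*X\gamma,\ldots,\gamma^*V\gamma)$, where $\gamma\colon\mb C^m\to\mc H$ is an isometry.
\end{Def}

We will only look at compressions that lie on the parabola
\[
P_m(t)=(tI_m,\;t^2I_m,\;0,\;0),\qquad t\in\mb R .
\]

\begin{Ex}\label{jordan}
Fix $k\geq0$, and let $e_0,\ldots,e_k$ be the standard basis of $\mb C^{k+1}$. Set
\[
Xe_j=2^{-j}e_j,\qquad Y=X^2,\qquad Se_0=0,\qquad Se_j=e_{j-1}\quad(j\geq1),
\]
and let $U,V$ be the real and imaginary parts of the truncated shift $S$. Then $XS=2SX$. Moreover $1-S^*S$ is the projection onto $\mb Ce_0$, and $Xe_0=e_0$. So we have a solution $T_k$, in which $X$ and $S$ are contractions. Since $\langle Se_k,e_k\rangle=0$, compressing $T_k$ to $\mb Ce_k$ gives $P_1(2^{-k})$. Hence $P_m(2^{-k})$ is a compression of the direct sum of $m$ copies of $T_k$.
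\end{Ex}

Apart from the origin, no other point of the parabola occurs, even in infinite dimensions.

\begin{Prop}\label{ladder}
Let $t\neq0$, and suppose that $P_m(t)$ is a compression of a solution on $\mc H$. Then $t=2^{-k}$ for some integer $k\geq0$, and $\dim\mc H\geq m(k+1)$.
\end{Prop}

\begin{proof}
Write $P_m(t)=\gamma^*T\gamma$ and $E_\lambda=\ker(X-\lambda)$. From
\[
\gamma^*(X-t)^2\gamma=\gamma^*Y\gamma-2t\,\gamma^*X\gamma+t^2I_m=0
\]
we get $(X-t)\gamma=0$, so $\dim E_t\geq m$.

If $\lambda\neq1$ and $\xi\in E_\lambda$, the third relation gives $S^*S\xi=\xi$, and the second gives $XS\xi=2\lambda S\xi$. So $S$ embeds $E_\lambda$ into $E_{2\lambda}$. Thus $t,2t,4t,\ldots$ are eigenvalues of $X$ of multiplicity at least $m$, until the value $1$ is reached. It must be reached, since $X$ is bounded and $t\neq0$. Hence $2^kt=1$ for some $k\geq0$, and $\mc H$ contains the $k+1$ orthogonal spaces $E_t,E_{2t},\ldots,E_1$.
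\end{proof}

\section{The quadratic module}\label{module}

In this section we turn the relations into a quadratic module. The computations are well known (compare \cite{ci,schm}), and are included to keep the paper self-contained.

\begin{Def}
A \emph{quadratic module} is a convex cone $\mc Q$ of hermitian elements of $\mc A$ with $1\in\mc Q$ and $a^*\mc Qa\subseteq\mc Q$ for all $a\in\mc A$. It is \emph{archimedean} if every $a\in\mc A$ is \emph{bounded}, meaning that $c-a^*a\in\mc Q$ for some real $c>0$. A \emph{representation} of $(\mc A,\mc Q)$ is a unital $*$-representation of $\mc A$ by bounded operators that maps $\mc Q$ to positive operators.
\end{Def}

From now on, $\mc Q$ is the quadratic module generated by the finite set
\[
G=\{1-x^2,\ 1-s^*s\}\cup\{\pm\re r_j,\ \pm\im r_j\mid j=1,2,3\},
\]
where $\re r=(r+r^*)/2$ and $\im r=(r-r^*)/(2i)$. Its representations correspond to the solutions in which $X$ and $S$ are contractions. In particular each $T_k$ defines one. We write $a\equiv b$ if $a-b$ lies in the two-sided ideal generated by the $r_j$ and their adjoints.

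\begin{Lemma}\label{routine}
{\rm(i)} If $a$ is hermitian and $a\equiv q$ for some $q\in\mc Q$, then $a\in\mc Q$.

{\rm(ii)} $\mc Q$ is archimedean.
\end{Lemma}

\begin{proof}
(i) The element $a-q$ is a sum of terms $b^*hc$ with $b,c\in\mc A$ and $\pm h\in G$. Being hermitian, it is also the sum of their real parts, and
\[
4\re(b^*hc)=(b+c)^*h(b+c)+(b-c)^*(-h)(b-c)\in\mc Q .
\]

(ii) The bounded elements form a unital subalgebra, because
\begin{align*}
cd-(ab)^*(ab)&=c(d-b^*b)+b^*(c-a^*a)b,\\
2c+2d-(a+b)^*(a+b)&=2(c-a^*a)+2(d-b^*b)+(a-b)^*(a-b)
\end{align*}
for $a,b\in\mc A$ and $c,d>0$. This subalgebra contains $x$ and $s$. It contains $s^*$ and $y$ as well, by (i) and
\[
1-ss^*=(1-ss^*)^2+s(1-s^*s)s^*,\qquad 1-y^2\equiv(1-x^2)+x(1-x^2)x .
\]
So it is all of $\mc A$.
\end{proof}

\section{Free Convexity}\label{convex}

We first recall the two convex hulls. For a finite set $F$ of hermitian elements of $\mc A$, let $C(F)$ consist of all tuples $T$ of four bounded self-adjoint operators on a Hilbert space that satisfy $f(T)\geqslant0$ for every $f\in F$.

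\begin{Def}
The $m$-th level $\oconv(F)_m$ of the \emph{operator convex hull} is the set of all compressions to level $m$ of tuples from $C(F)$. The $m$-th level $\mconv(F)_m$ of the \emph{matrix convex hull} is defined in the same way, using only tuples on finite-dimensional spaces.
\end{Def}

Both sets lie in the real vector space ${\rm Her}_m(\mb C)^4$, so it makes sense to ask whether they are semialgebraic, that is, finite Boolean combinations of sets defined by real polynomial inequalities. Besides $G$, we consider the single polynomial
\[
p=-r_1^*r_1-r_2^*r_2-r_3^*r_3 ,
\]
for which $C(\{p\})$ consists exactly of the solutions.

\begin{Thm}\label{main}
Let $F=G$ or $F=\{p\}$, and let $m\geq1$. Then neither $\mconv(F)_m$ nor $\oconv(F)_m$ is semialgebraic.
\end{Thm}

\begin{proof}
Let $K$ be one of these sets. Every tuple in $C(F)$ is a solution, and $C(F)$ contains the finite direct sums of the $T_k$. So Example \ref{jordan} and Proposition \ref{ladder} give
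\[
\{t\neq0\mid P_m(t)\in K\}=\{1,\tfrac12,\tfrac14,\tfrac18,\ldots\}.
\]
If $K$ were semialgebraic, substituting $P_m(t)$ into its description would define this set by finitely many polynomial inequalities in $t$. It would then be a finite union of points and intervals, which it is not.
\end{proof}

\begin{Rem}
(i) The two non-semialgebraicity theorems of \cite{ant} are phrased in terms of the scalar-valued members of two sets $\conv\Rep_{fd}(\mc A,\mc Q)$ and $\conv\Rep(\mc A,\mc Q)$ of unital completely positive maps. For the first set, these are by definition the vector states of finite-dimensional representations. For the second, they are the unital $*$-linear functionals $\varrho$ that are nonnegative on $\mc Q$, and by the GNS construction these are the vector states of arbitrary representations. Indeed, for the form $\langle a,b\rangle=\varrho(b^*a)$ all left multiplications are bounded by Lemma \ref{routine}(ii), and those by elements of $\mc Q$ are positive. Restricting the functionals to ${\rm span}\{x,y,u,v\}$ therefore gives $\mconv(G)_1$ and $\oconv(G)_1$, respectively. So both theorems are contained in the case $F=G$, $m=1$ of Theorem \ref{main}.

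(ii) By Example \ref{jordan} and Proposition \ref{ladder}, the smallest tuple in $C(F)$ that compresses to $P_m(2^{-k})$ has size exactly $m(k+1)$. So no level of the matrix convex hull can be obtained from matrices of bounded size.
\end{Rem}

We finish with the membership problem, which asks whether a finitely generated quadratic module meets each finite-dimensional space of hermitian elements in a semialgebraic set. Put
\[
f_t(x)=(x-t)(x-2t),\qquad \ell_t=y-3tx+2t^2,
\]
so that $\ell_t\equiv f_t(x)$. The $f_t$ are multiplicative analogues of the polynomial $(N-1)(N-2)$ in the number operator $N$ of the Weyl algebra, whose positivity also comes from a gap in the spectrum (see \cite[Section 6]{weyl}).

\begin{Thm}
For $0<t\leq1$ we have $\ell_t\in\mc Q$ if and only if $t=2^{-k}$ for some integer $k\geq0$. In particular, $\mc Q\cap{\rm span}_{\mb R}\{1,x,y\}$ is not semialgebraic.
\end{Thm}

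\begin{proof}
If $t$ is not of this form, then $t<2^{-k}<2t$ for some $k\geq0$. In that case $\langle\ell_t(T_k)e_k,e_k\rangle=f_t(2^{-k})<0$, and so $\ell_t\notin\mc Q$.

For the converse, let $f$ be any polynomial in one variable. The second relation gives $sf(x)\equiv f(x/2)s$, and the third gives $(1-s^*s)f(x)\equiv f(1)(1-s^*s)$. Hence
\[
f(x)=s^*sf(x)+(1-s^*s)f(x)\equiv s^*f(x/2)s+f(1)(1-s^*s).
\]
Since $f_t(x/2)=\frac14f_{2t}(x)$, we obtain
\[
\ell_t\equiv\tfrac14\,s^*\ell_{2t}\,s+(1-t)(1-2t)(1-s^*s).
\]
By Lemma \ref{routine}(i), $\ell_{2t}\in\mc Q$ thus implies $\ell_t\in\mc Q$ whenever $0<t\leq\frac12$. Starting from
\[
\ell_1\equiv\tfrac32(1-x)^2+\tfrac12(1-x^2)\in\mc Q,
\]
induction gives $\ell_{2^{-k}}\in\mc Q$ for all $k\geq0$. The coefficients of $\ell_t$ are polynomials in $t$, so the last assertion follows as in the proof of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

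\bibitem{ant}
V.~Alekseev, T.~Netzer and A.~Thom,
\emph{Quadratic modules, $C^*$-algebras, and free convexity},
Trans. Amer. Math. Soc. \textbf{372} (2019), 7525--7539; arXiv:1602.01618.

\bibitem{bcr}
J.~Bochnak, M.~Coste and M.-F.~Roy,
\emph{Real algebraic geometry},
Springer, Berlin, 1998.

\bibitem{ci}
J.~Cimpri\v{c},
\emph{A representation theorem for Archimedean quadratic modules on $*$-rings},
Canad. Math. Bull. \textbf{52} (2009), 39--52.

\bibitem{ew}
E.~G.~Effros and S.~Winkler,
\emph{Matrix convexity: operator analogues of the bipolar and Hahn--Banach theorems},
J. Funct. Anal. \textbf{144} (1997), 117--152.

\bibitem{gjl}
M.~Gao, Z.~Ji and C.~Liu,
\emph{Quantum behaviors are not semialgebraic},
arXiv:2609.18865 (2026).

\bibitem{hkm}
J.~W.~Helton, I.~Klep and S.~McCullough,
\emph{Matrix convex hulls of free semialgebraic sets},
Trans. Amer. Math. Soc. \textbf{368} (2016), 3105--3139.

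\bibitem{krs}
S.~A.~Kruglyak, V.~I.~Rabanovich and Yu.~S.~Samoilenko,
\emph{On sums of projections},
Funct. Anal. Appl. \textbf{36} (2002), 182--195.

\bibitem{mps}
L.~Man\v{c}inska, J.~Prakash and C.~Schafhauser,
\emph{Constant-sized robust self-tests for states and measurements of unbounded dimension},
Comm. Math. Phys. \textbf{405} (2024).

\bibitem{net}
T.~Netzer,
\emph{Free semialgebraic geometry},
arXiv:1902.11170 (2019).

\bibitem{os}
V.~Ostrovskyi and Yu.~Samoilenko,
\emph{Introduction to the theory of representations of finitely presented $*$-algebras. I},
Harwood Academic Publishers, Amsterdam, 1999.

\bibitem{weyl}
K.~Schm\"udgen,
\emph{A strict Positivstellensatz for the Weyl algebra},
Math. Ann. \textbf{331} (2005), 779--794; arXiv:math/0403076.

\bibitem{schm}
K.~Schm\"udgen,
\emph{Noncommutative real algebraic geometry -- some basic concepts and first ideas},
arXiv:0709.3170 (2007).

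\end{thebibliography}

\end{document}
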